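\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Log-H\"older spectral measures for Salem flows]{Log-H\"older continuity of spectral measures for pseudo-Anosov flows of Salem type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider suspension flows over substitutions which code an interval exchange and have a Salem number as dominant eigenvalue. The self-similar ones include the translation flows along the invariant foliations of pseudo-Anosov maps with Salem dilatation. For these we prove that the spectral measure of a Lipschitz function of zero mean has modulus of continuity $1/\log(1/r)$ on the whole real line. This answers a question of Bufetov and Solomyak for such flows. The best earlier uniform bound was of $\log^*$ type, and ours is optimal up to the power of the logarithm. For other roof functions we find the exact Diophantine condition for log-H\"older continuity with any given exponent $\gamma\le1$.
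\end{abstract}
\maketitle

\section{Introduction}

The spectrum of the self-similar suspension flow over a primitive substitution depends strongly on the Galois conjugates of the Perron--Frobenius eigenvalue $\alpha$. The flow is weakly mixing exactly when $\alpha$ is not a Pisot number \cite{So}. In that case one would like to know how fast the spectral measure of an interval goes to zero with its length. A bound which is uniform in the position of the interval gives a rate of weak mixing \cite{Kn}.

Bufetov and Solomyak \cite[Theorem 5.1]{BS14} proved a log-H\"older bound $(\log(1/r))^{-\gamma}$, away from the origin, when $\alpha$ has another conjugate outside the closed unit disk. They asked whether it also holds in the only remaining case, that of a Salem number. For typical translation flows and interval exchanges of higher genus there are H\"older bounds \cite{Fo,AFS}, but these use a second expanding direction, which a Salem number does not provide.

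Three papers deal with the Salem case. Marshall-Maldonado \cite{Ma} obtained H\"older bounds at the points of $\Q(\alpha)$, with an exponent depending on the point. Bufetov, Marshall-Maldonado and Solomyak \cite{BMS} extended them to the $\Z$-action, showed that no uniform H\"older exponent exists, and asked again for a log-H\"older bound. Marshall-Maldonado and Solomyak \cite{MS} found the first uniform estimates. For the self-similar flow their rate is of $\log^*$ type, where $\log^*$ counts how many logarithms are needed to bring a number below $1$. For almost every roof it is slightly worse than a power of $\log\log$.

The aim of this paper is to answer the question for the substitutions that come from surfaces, namely those which code an interval exchange $T$ of periodic type. We say that $T$ is of \emph{Salem type} if the dominant eigenvalue of its substitution is a Salem number. By Veech's construction \cite{Ve}, the flow along an orientable invariant foliation of a pseudo-Anosov map with Salem dilatation is the self-similar suspension flow over such a $T$. These flows exist on every non-arithmetic Veech surface of genus two \cite{BBH}, and every Salem number has a power which is the dilatation of one of them (use \cite{Pa} and pass to the orientation cover). In the statements below, $\nu_f$ is the spectral measure of $f$ and $e(t)=e^{2\pi it}$. The other definitions are given in Section \ref{s:back}.

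\begin{theorem}\label{t:main}
Let $T$ be a periodic interval exchange of Salem type and $(\X^p,h_t,\mu)$ its self-similar suspension flow. There exists $C=C(T)$ such that, for every Lipschitz function $f$ of zero mean,
\begin{align}
\Big|\int_0^R e(-\omega t)f(h_tq)\,dt\Big|&\le C\|f\|_{\Lip}\frac{R}{\sqrt{\log R}},\label{e:m1}\\
\nu_f([\omega-r,\omega+r])&\le \frac{C\|f\|_{\Lip}^2}{\log(1/r)},\label{e:m2}\\
\frac1R\int_0^R|\langle f\circ h_t,g\rangle|^2\,dt&\le \frac{C\|f\|_{\Lip}^2\|g\|_2^2}{\log R},\label{e:m3}
\end{align}
for all $\omega\in\R$, $q\in\X^p$, $g\in L^2(\mu)$, $R\ge2$ and $0<r\le1/4$.
\end{theorem}

The power of the logarithm is the same for all surfaces and all Salem numbers. Together with \cite[Theorem 5.1]{BS14}, Theorem \ref{t:main} shows that \emph{every weakly mixing pseudo-Anosov flow has log-H\"older correlation measures away from the origin}.

Our second result treats other roofs. Let $A$ be the transpose of the $d\times d$ substitution matrix, $Q$ the minimal polynomial of $\alpha$, and put
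\[
W=\ker Q(A)\subset\R^d,\qquad \Lambda=W\cap\Z^d.
\]
When the characteristic polynomial of $A$ is irreducible, as is assumed in \cite{BMS,MS}, we have $W=\R^d$. Let $\tau\in W$ be the translation vector of $T$, and $E\subset W$ the real invariant subspace of the eigenvalues of modulus one. Given a positive roof vector $s\in W$, each $K\in\Lambda$ has a unique decomposition
\begin{equation}\label{e:dec}
K=\omega_Ks+\eta_K\tau+z_K,\qquad \omega_K,\eta_K\in\R,\quad z_K\in E.
\end{equation}

\begin{theorem}\label{t:roof}
Let $T$ be a periodic interval exchange of Salem type, $s\in W$ a positive vector and $0<\gamma\le1$. The following are equivalent for the suspension flow with roof $s$.
\begin{itemize}
\item[(i)] For every $B>1$ there exists $C$ such that
\[
\nu_f([\omega-r,\omega+r])\le C\|f\|_\infty^2(\log(1/r))^{-\gamma}
\]
for all cylindrical $f$, all $|\omega|\in[B^{-1},B]$ and all $0<r\le1/4$.
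\item[(ii)] For every $B>1$,
\[
\inf\big\{|z_K|(1+|\eta_K|)^{1/\gamma}\ :\ K\in\Lambda,\ |\omega_K|\in[B^{-1},B]\big\}>0.
\]
\end{itemize}
\end{theorem}

Condition (ii) can be checked in the cases of main interest, including the interval exchange itself.

\begin{cor}\label{c:alg}
Let $T$ be a periodic interval exchange of Salem type.
\begin{itemize}
\item[(a)] Statement \textup{(i)} holds with $\gamma=1$ for every positive $s\in W$ with algebraic entries whose flow is weakly mixing, and for almost every positive $s\in W$.
\item[(b)] Suppose the characteristic polynomial of $A$ is irreducible. If $f$ has zero mean and is constant on each exchanged interval, then
\[
\Big|\sum_{j=0}^{N-1}e(-j\omega)f(T^jx)\Big|\le C\|f\|_\infty\frac{N}{\sqrt{\log N}}
\]
for all $x$, $\omega$ and $N\ge2$. Hence the analogues of \eqref{e:m2} and \eqref{e:m3} hold for $T$.
\end{itemize}
\end{cor}

Finally, a power of the logarithm is the correct order in Theorem \ref{t:main}. The next statement is a quantitative form, in our setting, of the failure of H\"older continuity proved in \cite{BMS,MS}. Here $\nu_a$ is the correlation measure of the letter $a$.

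\begin{prop}\label{p:low}
In the setting of Theorem \ref{t:main} there exist $B>1$ and $c>0$ such that, for every small $r>0$, some letter $a$ and some $\omega\in[B^{-1},B]$ satisfy
\[
\nu_a([\omega-r,\omega+r])\ge c(\log(1/r))^{-d^2}.
\]
\end{prop}

We do not determine the best exponent for the self-similar flow. Also, the interval exchange is used in an essential way, so the question of Bufetov and Solomyak remains open for Salem substitutions which do not code one.

The earlier upper bounds all rest on a product estimate (Lemma \ref{l:prod} below), which gains a factor whenever the orbit $A^n\omega s$ is away from the lattice $\Lambda$. Our new ingredient is Proposition \ref{p:key}, which gains a factor when the orbit comes very \emph{close} to $\Lambda$. It uses a conserved quantity of the spectral cocycle. Up to normalization, this quantity is a special case of the covariant sections found by Rajabzadeh and Safaee \cite[Section 3.1]{RS} in their study of Lyapunov exponents.

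The paper is organized as follows. Section \ref{s:back} collects the background and Section \ref{s:out} describes the idea of the proof. Theorem \ref{t:main} is proved in Section \ref{s:main}, Theorem \ref{t:roof} and Proposition \ref{p:low} in Section \ref{s:roof}, and Corollary \ref{c:alg} in Section \ref{s:cor}.

\section{Background}\label{s:back}

The letters $C,c$ denote positive constants which may change from line to line. They depend only on $T$, on the roof $s$, and on $B$ where it appears.

\subsection{Interval exchanges and substitutions}
We refer to \cite{Ve,Vi} for this material. Let $\A=\{1,\dots,d\}$ and let $T$ exchange the half-open intervals $I_a$, $a\in\A$, which partition $I=[0,1)$. Write $\lambda_a=|I_a|$ and $Tx=x+\tau_a$ for $x\in I_a$. Each $\tau_a$ is a combination of the $\lambda_b$ with coefficients in $\{0,\pm1\}$. We regard $\lambda$ as a row vector and $\tau$ as a column vector. For a word $P$ and $\xi\in\R^d$ put $\xi(P)=\sum_a|P|_a\xi_a$, where $|P|_a$ counts the letters $a$ in $P$.

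The map $T$ is of \emph{periodic type} if Rauzy--Veech induction takes it, along a loop with primitive matrix, to a rescaled copy of itself. In that case there is $\alpha>1$ such that the first return map to $\alpha^{-1}I$ is $x\mapsto\alpha^{-1}T(\alpha x)$. Before returning, the interval $\alpha^{-1}I_a$ moves rigidly through a sequence of intervals $I_b$, whose labels form a word $\zeta(a)$. Thus
\begin{equation}\label{e:part}
I_b=\bigsqcup_{a\in\A}\ \bigsqcup_{\zeta(a)=PbP'}\big(\alpha^{-1}I_a+\tau(P)\big),
\end{equation}
where the inner union runs over the occurrences of $b$ in $\zeta(a)$. The substitution $\zeta$ is a composition of \emph{elementary} ones, which send one letter $b$ to $bb'$ or $b'b$, with $b'\neq b$, and fix the other letters.

Let $A(a,b)=|\zeta(a)|_b$, so that $(A\xi)_a=\xi(\zeta(a))$. Then
\[
\lambda A=\alpha\lambda,\qquad A\tau=\alpha^{-1}\tau .
\]
Let $p$ be the positive vector with $Ap=\alpha p$ and $\lambda p=1$. On $\C^d$ we use the norm $\|u\|=\max_a|u_a|/p_a$, and on row vectors and matrices the induced norms. Put $\Pi u=u-(\lambda u)p$. After replacing $\zeta$ by a power we may assume that:
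\begin{itemize}
\item $\alpha\ge4$ and $\|\alpha^{-1}A\Pi\|\le1/2$;
\item every $\zeta(a)$ begins with the letter $1$, the label of the leftmost interval, and contains each letter at least twice.
\end{itemize}
This replacement affects neither the Salem property nor the objects $W,\Lambda,E$.

For a positive vector $s$, the \emph{suspension flow} $h_t$ acts on
\[
\X^s=\bigsqcup_{a\in\A}\X^s_a,\qquad \X^s_a=I_a\times[0,s_a),
\]
by moving up at unit speed, with $(x,s_a)$ identified with $(Tx,0)$. It preserves the normalized area $\mu$. It is measurably isomorphic to the suspension with roof $s$ over the subshift of $\zeta$. The \emph{self-similar} flow is the one with $s=p$.

We call $f$ \emph{Lipschitz} if it is Lipschitz on each rectangle $\X^s_a$. Then $\|f\|_{\Lip}$ is the sum of $\|f\|_\infty$ and the largest of the $d$ Lipschitz constants. Lipschitz functions on the underlying translation surface are of this kind. We call $f$ \emph{cylindrical} if $f(x,t)=\psi_a(t)$ on $\X^s_a$, with each $\psi_a$ bounded and measurable.

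\begin{example}
Let $\varphi$ be the golden ratio. The Veech group of the golden L-shaped surface contains
$\left(\begin{smallmatrix}1&2\varphi\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\-\varphi&1\end{smallmatrix}\right)$,
whose trace is $-(1+\sqrt5)$. The corresponding dilatation is the Salem root of $X^4-2X^3-2X^2-2X+1$. So Theorem \ref{t:main} applies to the flows in the two eigendirections.
\end{example}

\subsection{Spectral theory}
The spectral measures are defined by $\langle f\circ h_t,g\rangle=\int e(t\omega)\,d\nu_{f,g}(\omega)$. We write $\nu_f=\nu_{f,f}$, and $\nu_a$ for the spectral measure of the indicator of $\X^s_a$. The \emph{twisted Birkhoff integral} is
\[
S^f_R(q,\omega)=\int_0^Re(-\omega t)f(h_tq)\,dt .
\]
The next lemma is standard, see \cite[Lemma 4.3]{BS14} and \cite{Kn}.

\begin{lemma}\label{l:spec}
Let $R>0$ and $r=1/(2R)$. Then
\begin{align*}
\nu_f([\omega-r,\omega+r])&\le\pi^2r^2\|S^f_R(\cdot,\omega)\|_2^2,\\
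\frac1R\int_0^R|\langle f\circ h_t,g\rangle|^2dt&\le C\|g\|_2^2\sup_\omega\nu_f([\omega-r,\omega+r]).
\end{align*}
\end{lemma}

\begin{proof}
We have $\|S^f_R(\cdot,\omega)\|_2^2=\int|\int_0^Re(t(\omega'-\omega))dt|^2d\nu_f(\omega')$, and the integrand is at least $(2R/\pi)^2$ when $|\omega'-\omega|\le r$. For the second inequality, majorize the indicator of $[0,R]$ by a Fej\'er kernel. This bounds the left side by $C\sum_J|\nu_{f,g}|(J)^2\le C\sum_J\nu_f(J)\nu_g(J)$, where $J$ runs over a partition of $\R$ into intervals of length $2r$.
\end{proof}

\subsection{Salem numbers}
From now on $\alpha$ is a Salem number of degree $2m+2\ge4$. Its conjugates are $\alpha$, $\alpha^{-1}$ and $2m$ numbers of modulus one. They are simple eigenvalues of $A$, because $\alpha$ is. Hence
\[
W=\R p\oplus\R\tau\oplus E,\qquad\dim E=2m .
\]
The space $W$ is rational, so $\Lambda$ is a lattice in it. Since $\alpha$ is a unit, $A\Lambda=\Lambda$. The form $\lambda$ vanishes on $\R\tau\oplus E$ and $\lambda s>0$ for positive $s$, which justifies \eqref{e:dec}.

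Fix an $A$-invariant Euclidean norm $|\cdot|$ on $E$, and extend it to $W$ by
\[
|xp+y\tau+z|=\max(|x|,|y|,|z|).
\]
Let $\|\xi\|_\Lambda$ be the distance from $\xi\in W$ to $\Lambda$. As $W$ is rational, $\|\xi\|_\Lambda$ is comparable to the distance from $\xi$ to $\Z^d$.

\begin{lemma}\label{l:norm}
\textup{(a)} If $K=xp+y\tau+z\in\Lambda\setminus\{0\}$, then $|x||y||z|^{2m}\ge c$.

\textup{(b)} No proper rational subspace of $W$ contains $\tau$.
\end{lemma}

\begin{proof}
(a) Let $\lambda'$ be a nonzero multiple of $\lambda$ with entries in $\Z[\alpha]$. Its Galois conjugates are left eigenvectors of $A$, and they separate the points of $W$. So the algebraic integer $\lambda'K$ is not zero, and its norm has modulus at least $1$. One of its conjugates is $O(|x|)$, one is $O(|y|)$, and the other $2m$ are $O(|z|)$.

(b) The entries of $\tau$ lie in $\Q(\alpha)$. A rational linear form which vanishes at $\tau$ vanishes at all its Galois conjugates, and these span $W\otimes\C$.
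\end{proof}

\subsection{The spectral cocycle}
We use the spectral cocycle of \cite{BS14,BS20}, divided by $\alpha$. For $\xi\in W$ let
\[
\M(\xi)(a,b)=\frac1\alpha\sum_{\zeta(a)=PbP'}e(-\xi(P)),\qquad
\M_n(\xi)=\M(A^{n-1}\xi)\cdots\M(A\xi)\M(\xi),
\]
with $\M_0$ the identity. Then $\M_n$ is given by the same formula as $\M$, with $\zeta^n,\alpha^n$ in place of $\zeta,\alpha$. The function $\M$ is $\Lambda$-periodic and Lipschitz, $\|\M(\xi)\|\le1$, and $\M(0)=\alpha^{-1}A$. Therefore
\begin{equation}\label{e:Pi}
\|\Pi\M(\xi)u\|\le\tfrac12\|\Pi u\|+C\|\xi\|_\Lambda\|u\| .
\end{equation}
The matrix $\alpha\M(\xi)$ is a product of the analogous matrices of elementary substitutions. These are triangular with diagonal entries of modulus one, so
\begin{equation}\label{e:det}
|\det\M(\xi)|=\alpha^{-d}.
\end{equation}

Fix a positive $s\in W$, a function $f$ and a frequency $\omega$. If $x\in\alpha^{-n}I_a$, the point $(x,0)$ returns to $\alpha^{-n}I\times\{0\}$ at time $(A^ns)_a$, which is comparable to $\alpha^n$. Define
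\[
\Phi_n(x)=\alpha^{-n}S^f_{(A^ns)_a}((x,0),\omega),\qquad x\in\alpha^{-n}I_a .
\]
Cutting an orbit segment at its visits to $\alpha^{-n}I\times\{0\}$ gives
\begin{equation}\label{e:cut}
|S^f_R(q,\omega)|\le C\big(R\sup|\Phi_n|+\alpha^n\|f\|_\infty\big)
\end{equation}
for all $q,R,n$. For $x\in\alpha^{-n-1}I_a$ we have
\begin{equation}\label{e:rec}
\Phi_{n+1}(x)=\frac1\alpha\sum_{b}\sum_{\zeta(a)=PbP'}e\big(-\omega(A^ns)(P)\big)\,\Phi_n\big(x+\alpha^{-n}\tau(P)\big),
\end{equation}
where $x+\alpha^{-n}\tau(P)\in\alpha^{-n}I_b$. In particular, if $f$ is cylindrical, then
\begin{equation}\label{e:cyl}
\Phi_n=(\M_n(\omega s)F)_a\ \text{ on }\alpha^{-n}I_a,\qquad F_b=\int_0^{s_b}e(-\omega t)\psi_b(t)\,dt .
\end{equation}

\begin{lemma}\label{l:lip}
Let $\|f\|_{\Lip}\le1$ and $\epsilon_k=\min(\alpha^{-k},(1+|\omega|)^{-1})$.

\textup{(a)} $\sup|\Phi_n|\le C\sum_{k=0}^n\epsilon_k\|\M_{n-k}(A^k\omega s)\|$.

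\textup{(b)} If $f$ has zero mean and $|\omega|\le\alpha^{-2n}$, then $\sup|\Phi_n|\le C2^{-n}$.
\end{lemma}

\begin{proof}
On each $I_a$ the function $\Phi_0$ has Lipschitz constant at most $C$. Integration by parts in $t$ gives $|\Phi_0|\le C/(1+|\omega|)$. On $\alpha^{-n}I_a$, the function $\alpha^n\Phi_n$ is a sum of $O(\alpha^n)$ translates of $\Phi_0$ with constant coefficients of modulus one. So the oscillation of $\Phi_n$ there is at most $C\epsilon_n$. Let $u_n\in\C^d$ list the values of $\Phi_n$ at the left endpoints of the intervals $\alpha^{-n}I_a$. By \eqref{e:rec},
\[
u_{n+1}=\M(A^n\omega s)u_n+O(\epsilon_n),\qquad\|u_0\|\le C\epsilon_0 .
\]
Iterating, and using $\epsilon_{k-1}\le\alpha\epsilon_k$, we obtain (a).

In (b), replacing $\omega$ by $0$ changes $\Phi_n$ by at most $C|\omega|\alpha^n\le C\alpha^{-n}$. So assume $\omega=0$. The recursion gives $\|\Pi u_{k+1}\|\le\frac12\|\Pi u_k\|+C4^{-k}$, whence $\|\Pi u_n\|\le C2^{-n}$. Moreover
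\[
0=\iint f\,dx\,dt=\alpha^n\int_{\alpha^{-n}I}\Phi_n\,dx=\lambda u_n+O(\alpha^{-n}).
\]
Thus $\|u_n\|\le C2^{-n}$.
\end{proof}

\section{Outline of the proof}\label{s:out}

By \eqref{e:cut} and Lemma \ref{l:lip}, the task is to show that $\|\M_n(\omega p)\|$ is $O(n^{-1/2})$. The known product estimate bounds this norm by $\exp(-c\sum_j\|A^j\omega p\|_\Lambda^2)$. It gives nothing while the orbit stays very close to $\Lambda$, and in the Salem case the orbit can do so for a very long time.

Suppose it stays close for $g$ consecutive steps. Then, modulo $\Lambda$, the point $\omega p$ equals $y\tau+z$ up to a tiny error, with $z\in E$ small. The component $z$ only rotates, so the product estimate gains $e^{-cg|z|^2}$ during these steps. This is useless if $|z|$ is much smaller than $g^{-1/2}$.

If $z$ were zero, $e(\omega t+yx)$ would be an eigenfunction of the flow. Since $x$ is the Lebesgue coordinate on the transversal, this eigenfunction would have correlation $O(1/|y|)$ with a Lipschitz function. We show that this survives the perturbation: when the orbit enters a neighbourhood of $\Lambda$, the cocycle loses a factor $O(|z|+1/|y|)$. By Lemma \ref{l:norm}(a), the term $1/|y|$ is smaller than $|z|$ up to a constant. The two gains together give
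\[
|z|e^{-cg|z|^2}\le Cg^{-1/2},
\]
however small $z$ may be. Finally, if the longest stay has length $g$, then the orbit is far from $\Lambda$ at about $n/g$ times. This leads to $g^{-1/2}e^{-cn/g}\le Cn^{-1/2}$.

For a general Salem substitution, Lebesgue measure on the intervals $I_a$ would have to be replaced by graph-directed self-similar measures with contraction $\alpha^{-1}$. We know no comparable decay for their Fourier transforms.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Preliminary results}
We start with the product estimate of Bufetov and Solomyak \cite{BS14}, in the form that we need.

\begin{lemma}\label{l:prod}
For all $\xi\in W$ and $n\ge0$,
\[
\|\M_n(\xi)\|\le\exp\Big(-c\sum_{0<j<n}\|A^j\xi\|_\Lambda^2\Big).
\]
\end{lemma}

\begin{proof}
Let $a,b\in\A$. The letter $b$ occurs in $\zeta(a)$ before the last position. So $\zeta^2(a)$ contains the word $\zeta(b)1$, which begins and ends with $1$. Hence two of the terms in the sum defining $\alpha^2\M_2(\xi)(a,1)$ have ratio $e(-(A\xi)_b)$. Choose $b$ so that $(A\xi)_b$ is farthest from $\Z$. Since $|1+e(t)|\le2-c\operatorname{dist}(t,\Z)^2$, we get
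\[
|\M_2(\xi)(a,1)|\le\M_2(0)(a,1)-c\|A\xi\|_\Lambda^2 .
\]
The other entries are bounded in modulus by those of $\M_2(0)$, and $\M_2(0)p=p$. Therefore $\|\M_2(\xi)\|\le1-c\|A\xi\|^2_\Lambda$. Now group the factors of $\M_n(\xi)$ in consecutive pairs. One of the two ways of doing this captures at least half of the sum.
\end{proof}

For $y\in\R$, define the row vector $\ell(y)$ by
\[
\ell_a(y)=\int_{I_a}e(-yx)\,dx .
\]

\begin{lemma}\label{l:cov}
For all $y\in\R$,
\[
\ell(y)=\ell(y/\alpha)\M(y\tau),\qquad\|\ell(y)\|\le\frac{C}{1+|y|},\qquad\|\ell(y)-\lambda\|\le C|y| .
\]
\end{lemma}

\begin{proof}
Integrating $e(-yx)$ over the partition \eqref{e:part} gives
\[
\ell_b(y)=\sum_a\sum_{\zeta(a)=PbP'}e(-y\tau(P))\,\alpha^{-1}\ell_a(y/\alpha).
\]
The two inequalities are immediate.
\end{proof}

The next proposition is the main step. It compares the cocycle near the line $\R\tau$ with a matrix of rank one. What matters is that the error does not grow with the length of the product.

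\begin{prop}\label{p:key}
Let $y\in\R$ and $0<v\le1/2$. Let $L\ge0$ be the least integer with $|y|\le\alpha^L$, and put $k=\lceil\log_2(1/v)\rceil$ and $n=L+k$. Suppose that $\xi\equiv y\tau+w\pmod\Lambda$, where $w\in W$ and $|A^jw|\le v$ for $0\le j\le n$. Then, whenever $\|u\|\le1$,
\[
\big\|\M_n(\xi)u-(\ell(y)u)\,p\big\|\le Cv\big(1+k\|\ell(y)\|\big).
\]
In particular,
\begin{equation}\label{e:key}
\|\M_n(\xi)\|\le C\Big(v+\frac1{1+|y|}\Big).
\end{equation}
\end{prop}

\begin{proof}
Put
\[
u_j=\M_j(\xi)u,\qquad y_j=\alpha^{-j}y,\qquad\beta_j=\ell(y_j)u_j .
\]
Then $\|u_j\|\le1$, $\beta_0=\ell(y)u$ and $A^j\xi\equiv y_j\tau+A^jw\pmod\Lambda$. By Lemma \ref{l:cov},
\[
\beta_{j+1}-\beta_j=\ell(y_{j+1})\big(\M(A^j\xi)-\M(y_j\tau)\big)u_j ,
\]
and so
\begin{equation}\label{e:inc}
|\beta_{j+1}-\beta_j|\le\frac{Cv\|u_j\|}{1+|y_{j+1}|},\qquad0\le j<n .
\end{equation}
For $j<L$ we have $|y_{j+1}|>\alpha^{L-j-2}$. Summing a geometric series, and then adding at most $k$ further terms, we obtain
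\begin{equation}\label{e:crude}
|\beta_L-\beta_0|\le Cv,\qquad|\beta_j-\beta_0|\le Cvk\quad(L\le j\le n).
\end{equation}

Now let $L\le j\le n$. Then $|y_j|\le4^{L-j}$ and $\|A^j\xi\|_\Lambda\le4^{L-j}+v$. By \eqref{e:Pi} and induction, $\|\Pi u_j\|\le C(2^{L-j}+v)$. By Lemma \ref{l:cov}, $|\lambda u_j-\beta_j|\le C4^{L-j}$. Since $v\le2^{1-k}\le2^{1+L-j}$, it follows that
\begin{equation}\label{e:align}
\|u_j-\beta_jp\|\le C2^{L-j},\qquad L\le j\le n .
\end{equation}
Together with \eqref{e:crude}, this gives $\|u_j\|\le|\beta_0|+Cvk+C2^{L-j}$. We insert this bound in \eqref{e:inc} and sum over $L\le j<n$:
\[
|\beta_n-\beta_L|\le Cv\big(k|\beta_0|+vk^2+1\big)\le Cv\big(1+k\|\ell(y)\|\big),
\]
because $vk^2\le C$. The first claim follows from this, from \eqref{e:crude}, and from \eqref{e:align} at $j=n$, where $2^{-k}\le v$. Estimate \eqref{e:key} follows since $vk\le C$.
\end{proof}

We now combine the two sources of decay. The way in which we follow the orbit by lattice points is that of \cite[Section 3]{BMS}.

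\begin{prop}\label{p:inv}
Let $s\in W$ be positive. There exist $n_0,C,c$ such that, for all $n\ge n_0$ and $|\omega|\ge\alpha^{-\sqrt n/2}$, one of the following holds.
\begin{itemize}
\item[(1)] $\|\M_n(\omega s)\|\le Cn^{-1/2}$.
\item[(2)] There exists $K\in\Lambda\setminus\{0\}$ with $|\omega-\omega_K|\le C\alpha^{-\sqrt n}$, $|z_K|\le1$ and
\[
\|\M_n(\omega s)\|\le\frac{C}{1+|\eta_K|}\,e^{-c\sqrt n\,|z_K|}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Write $\xi=\omega s$. Fix $0<\epsilon<1/2$ such that $(\alpha+1)\epsilon<|K|$ for all $K\in\Lambda\setminus\{0\}$. Call a time $j\in\{0,\dots,n\}$ \emph{near} if $\|A^j\xi\|_\Lambda<\epsilon$, and \emph{far} otherwise. Let $g$ be the largest number of consecutive near times, so that any $g+1$ consecutive times include a far one. If $g\le\sqrt n+1$, Lemma \ref{l:prod} gives $\|\M_n(\xi)\|\le Ce^{-c\sqrt n}$, and (1) holds. So assume that $g>\sqrt n+1$ and that $i,\dots,i+g-1$ are near.

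\emph{The lattice point.} For these times $j$, let $K_j\in\Lambda$ be the point closest to $A^j\xi$. For two consecutive ones, $|K_{j+1}-AK_j|<(\alpha+1)\epsilon$, so $K_{j+1}=AK_j$. Put $K=A^{-i}K_i\in\Lambda$ and write
\[
\xi-K=xp+y\tau+z .
\]
For $i\le j<i+g$ we have $\|A^j\xi\|_\Lambda=|A^j(\xi-K)|<\epsilon$. Hence
\begin{equation}\label{e:xyz}
|x|\le\alpha^{1-i-g},\qquad|y|\le\alpha^i,\qquad|z|\le\|A^j\xi\|_\Lambda<\epsilon\quad(i\le j<i+g).
\end{equation}

\emph{The entrance.} Put $v=\max(|z|,n^{-1/2})$ and let $L,k$ be associated to $y,v$ as in Proposition \ref{p:key}. Then $L\le i$ and $k\le\log_2n$. For large $n_0$ we have $v\le1/2$ and $g\ge4k+6$. Set
\[
n_1=\max(0,L-k),\qquad n_2=L+k\le n .
\]
For $j\le n_2$, \eqref{e:xyz} gives $|A^j(xp+z)|\le\max(\alpha^{k+1-g},|z|)\le v$. So Proposition \ref{p:key} applies to $A^{n_1}\xi$, with $y'=\alpha^{-n_1}y$ and $L-n_1$ in place of $y$ and $L$. If $n_1=0$, then $y'=y$. If $n_1>0$, then $|y'|>\alpha^{k-1}\ge1/(2v)$. In both cases \eqref{e:key} yields
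\begin{equation}\label{e:win}
\|\M_{n_2-n_1}(A^{n_1}\xi)\|\le C\Big(n^{-1/2}+|z|+\frac1{1+|y|}\Big).
\end{equation}

\emph{The remaining factors.} We apply Lemma \ref{l:prod} to $\M_{n_1}(\xi)$ and to $\M_{n-n_2}(A^{n_2}\xi)$. The times which are counted form the set $J=\Z\cap((0,n_1)\cup(n_2,n))$. This set omits at most $2k+3$ of the times $0,\dots,n$. So it contains at least $g/2$ of the times $i,\dots,i+g-1$. It is also a union of two intervals with at least $n/2$ elements in all, so it contains at least $n/(4g)-2$ far times. By \eqref{e:xyz},
\[
\sum_{j\in J}\|A^j\xi\|_\Lambda^2\ge\frac{g|z|^2}{2}+\epsilon^2\Big(\frac{n}{4g}-2\Big).
\]
Multiplying by \eqref{e:win}, we obtain
\[
\|\M_n(\xi)\|\le C\Big(n^{-1/2}+|z|+\frac1{1+|y|}\Big)e^{-c(g|z|^2+n/g)} .
\]
Now $|z|e^{-cg|z|^2}e^{-cn/g}\le Cg^{-1/2}e^{-cn/g}\le Cn^{-1/2}$, and $g|z|^2+n/g\ge2\sqrt n|z|$. Therefore
\begin{equation}\label{e:fin}
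\|\M_n(\xi)\|\le Cn^{-1/2}+\frac{C}{1+|y|}e^{-c\sqrt n|z|}.
\end{equation}

It remains to change coordinates. We have $xp+y\tau+z=(\omega-\omega_K)s-\eta_K\tau-z_K$. Applying $\lambda$ gives $x=(\omega-\omega_K)\lambda s$. Since $|x|\le\alpha^{-\sqrt n}$,
\[
|\omega-\omega_K|+|y+\eta_K|+|z+z_K|\le C\alpha^{-\sqrt n}.
\]
For large $n_0$ this implies $\omega_K\neq0$ and $|z_K|\le1$. It also allows us to replace $|y|,|z|$ by $|\eta_K|,|z_K|$ in \eqref{e:fin}. According to which term of \eqref{e:fin} is larger, (1) or (2) holds.
\end{proof}

\subsection{Conclusion}
Take $s=p$. We claim that
\begin{equation}\label{e:ss}
\|\M_n(\omega p)\|\le C\Big(\frac{1+|\omega|}{n}\Big)^{1/2}\qquad\text{for }n\ge n_0,\ |\omega|\ge\alpha^{-\sqrt n/2}.
\end{equation}
This is clear in case (1) of Proposition \ref{p:inv}. In case (2), Lemma \ref{l:norm}(a) and $|z_K|\le1$ give
\[
c\le|\omega_K||\eta_K||z_K|^{2m}\le C(1+|\omega|)|\eta_K||z_K|^2 .
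\]
Hence
\[
\frac{e^{-c\sqrt n|z_K|}}{1+|\eta_K|}\le\frac{C}{(1+|\eta_K|)\sqrt n\,|z_K|}\le C\Big(\frac{1+|\omega|}{n}\Big)^{1/2},
\]
which proves the claim.

Let $f$ have zero mean and $\|f\|_{\Lip}\le1$. In proving \eqref{e:m1} we may assume that $R$ is large. Put $n=\lfloor\frac12\log_\alpha R\rfloor$ and $\Omega=1+|\omega|$.

Suppose first that $|\omega|\ge\alpha^{-\sqrt n/4}$. For $k\le n/2$, estimate \eqref{e:ss} applies to $\M_{n-k}(\alpha^k\omega p)$. For $k>n/2$ we bound the norm by $1$. Lemma \ref{l:lip}(a) then gives
\[
\sup|\Phi_n|\le\frac{C}{\sqrt n}\sum_{k\ge0}\min(\alpha^{-k},\Omega^{-1})(\alpha^k\Omega)^{1/2}+C\alpha^{-n/2}.
\]
The general term of the sum is $\min((\Omega/\alpha^k)^{1/2},(\alpha^k/\Omega)^{1/2})$, so the sum is bounded independently of $\omega$. By \eqref{e:cut},
\[
|S^f_R(q,\omega)|\le CRn^{-1/2}+C\sqrt R .
\]

Suppose now that $|\omega|<\alpha^{-\sqrt n/4}$, and put $n'=\lfloor\sqrt n/8\rfloor$. Lemma \ref{l:lip}(b) and \eqref{e:cut}, both at level $n'$, give
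\[
|S^f_R(q,\omega)|\le CR2^{-n'}+C\sqrt R .
\]

In both cases \eqref{e:m1} follows. Lemma \ref{l:spec} then yields \eqref{e:m2} and \eqref{e:m3}. This proves Theorem \ref{t:main}.\qed

\section{Proof of Theorem \ref{t:roof} and Proposition \ref{p:low}}\label{s:roof}

\subsection{Preliminary results}
We need two lower bounds. The first says that an orbit which stays within distance $v$ of $\Lambda$ causes no decay for $v^{-2}$ steps. A lower bound for products of perturbations of a primitive matrix is used for a similar purpose in \cite{BMS}.

\begin{lemma}\label{l:pers}
Let $v>0$ be small enough, $n\le v^{-2}$, and $\|A^j\xi\|_\Lambda\le v$ for $0\le j<n$. If $\|\Pi u\|\le|\lambda u|$, then $\|\M_n(\xi)u\|\ge c|\lambda u|$.
\end{lemma}

\begin{proof}
Assume $u\neq0$. Put $u_j=\M_j(\xi)u$, $b_j=|\lambda u_j|$ and $t_j=\|\Pi u_j\|/b_j$. The number $\lambda\M(A^j\xi)p$ is a convex combination of numbers $e(t)$ with $|t|\le Cv$. So its real part is at least $1-Cv^2$. Also $\lambda\M(0)\Pi=0$, so $|\lambda\M(A^j\xi)\Pi u_j|\le Cv\|\Pi u_j\|$. With \eqref{e:Pi}, this gives
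\[
b_{j+1}\ge b_j(1-Cv^2-Cvt_j),\qquad\|\Pi u_{j+1}\|\le b_j\big(\tfrac12t_j+Cv(1+t_j)\big).
\]
For small $v$ it follows by induction that $b_j>0$, $t_j\le1$ and $t_{j+1}\le\frac23t_j+Cv$. Hence $\sum_{j<n}t_j\le3+Cnv$, and
\[
\|u_n\|\ge b_n\ge b_0e^{-C(nv^2+v)}\ge cb_0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:back}
Let $f$ be cylindrical with $\|f\|_\infty\le1$, let $F$ be as in \eqref{e:cyl}, and let $r=\alpha^{-n/2}$. Then
\[
\|\M_n(\omega s)F\|\le C\,\nu_f([\omega-r,\omega+r])^{1/2}+C\alpha^{-n/4}.
\]
\end{lemma}

\begin{proof}
Fix $a\in\A$. Define $\phi(h_t(x,0))=e(\omega t)$ for $x\in\alpha^{-n}I_a$ and $0\le t<(A^ns)_a$, and $\phi=0$ elsewhere. By \eqref{e:cyl},
\[
\langle f,\phi\rangle=\frac{\lambda_a}{\lambda s}\,(\M_n(\omega s)F)_a .
\]
For $t>0$ we have $\phi\circ h_t=e(\omega t)\phi$, except at the points which meet $\alpha^{-n}I\times\{0\}$ within time $t$. Thus
\[
\int|e(t\omega')-e(t\omega)|^2\,d\nu_\phi(\omega')\le Ct\alpha^{-n}.
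\]
When $|\omega'-\omega|>r$, the average of the integrand over $t\in[0,1/r]$ is at least $1$. So $\nu_\phi(\R\setminus J)\le C\alpha^{-n/2}$ for $J=[\omega-r,\omega+r]$. Finally, $|\langle f,\phi\rangle|\le\nu_f(J)^{1/2}+\nu_\phi(\R\setminus J)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:roof}}
Assume (ii), and let $|\omega|\in[B^{-1},B]$ and $n$ be large. In case (2) of Proposition \ref{p:inv} we have $|\omega_K|\in[(2B)^{-1},2B]$. So $(1+|\eta_K|)^{-1}\le C|z_K|^\gamma$, and
\[
\|\M_n(\omega s)\|\le C|z_K|^\gamma e^{-c\sqrt n|z_K|}\le Cn^{-\gamma/2}.
\]
The final bound also holds in case (1), since $\gamma\le1$. Take $n=\lfloor\frac12\log_\alpha R\rfloor$ in \eqref{e:cut} and \eqref{e:cyl}. This gives $|S^f_R(q,\omega)|\le C\|f\|_\infty R(\log R)^{-\gamma/2}$ for cylindrical $f$, and Lemma \ref{l:spec} gives (i).

Assume now that (ii) fails for some $B$. Let $f_{a,\omega}$ be the cylindrical function equal to $e(\omega t)$ on $\X^s_a$ and to $0$ elsewhere. Its vector $F$ at the frequency $\omega$ is $s_a\mathbf e_a$, where $\mathbf e_a$ is the $a$-th standard basis vector.

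\emph{Case 1: $z_K=0$ for some $K\in\Lambda\setminus\{0\}$.} By Lemma \ref{l:norm}(b), $\omega_K\neq0$. Since $\omega_Ks_a+\eta_K\tau_a\in\Z$ for all $a$, the function $e(\omega_Kt-\eta_Kx)$ is an eigenfunction with eigenvalue $\omega_K$. Its scalar product with $f_{a,\omega_K}$ is a nonzero multiple of $\int_{I_a}e(\eta_Kx)\,dx$. These integrals all vanish only if $\eta_K\lambda\in\Z^d\setminus\{0\}$. That is impossible, because $\lambda$ is an eigenvector for an irrational eigenvalue. So some $f_{a,\omega_K}$ has a spectral atom at $\omega_K$, and (i) fails.

\emph{Case 2: $z_K\neq0$ for all $K\in\Lambda\setminus\{0\}$.} There is a sequence of points $K$ with $|\omega_K|\in[B^{-1},B]$ and
\[
\delta:=|z_K|(1+|\eta_K|)^{1/\gamma}\longrightarrow0 .
\]
As $\Lambda$ is discrete, $|\eta_K|\to\infty$. Write $\omega=\omega_K$, $y=-\eta_K$ and $v=|z_K|$, and take $K$ far along the sequence. Then
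\[
\omega s\equiv y\tau-z_K\pmod\Lambda,\qquad v\le\delta/|y| .
\]

In the present case no nonzero multiple of $s$ lies in $\Z^d$. By compactness, $\omega s$ is at distance at least $c$ from $\Z^d$, and hence so is $y\tau$. Each $\tau_b$ is a combination of the lengths with coefficients in $\{0,\pm1\}$. So $\operatorname{dist}(y\lambda_a,\Z)\ge c$ for some $a$, and
\[
|\ell_a(y)|=\frac{|\sin(\pi y\lambda_a)|}{\pi|y|}\ge\frac{c}{|y|}.
\]
Apply Proposition \ref{p:key} with $w=-z_K$ and $u=p_a\mathbf e_a$, and put $n_1=L+k$. The error there is at most $C(\delta+vk)/|y|=o(1/|y|)$. So the vector $u'=\M_{n_1}(\omega s)u$ satisfies
\[
|\lambda u'|\ge c/|y|,\qquad\|\Pi u'\|\le|\lambda u'| .
\]
For all $j\ge n_1$ we have $\|A^j\omega s\|_\Lambda\le\max(\alpha^{-k},v)=v$. Put $n=\lfloor v^{-2}\rfloor$, which exceeds $n_1=O(\log(1/v))$. Lemma \ref{l:pers}, applied to $u'$ and $A^{n_1}\omega s$, gives $\|\M_n(\omega s)\mathbf e_a\|\ge c/|y|$.

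Now use Lemma \ref{l:back} with $f=f_{a,\omega}$ and $r=\alpha^{-n/2}$. Since $\alpha^{-n/4}=o(v)=o(1/|y|)$, we get $\nu_f([\omega-r,\omega+r])\ge cy^{-2}$. Hence
\[
(\log(1/r))^\gamma\,\nu_f([\omega-r,\omega+r])\ge cv^{-2\gamma}y^{-2}\ge c\,\delta^{-2\gamma}\longrightarrow\infty ,
\]
and (i) fails.\qed

\subsection{Proof of Proposition \ref{p:low}}
Given a small $r$, let $n$ be the least integer with $\alpha^{-n/2}\le r$. Put $v=n^{-1/2}$ and $\omega_0=(2\max_ap_a)^{-1}$. By Minkowski's convex body theorem there exists $K=\omega p+y\tau+z\in\Lambda\setminus\{0\}$ with
\[
|\omega|\le\omega_0,\qquad|y|\le Cv^{-2m},\qquad|z|\le v .
\]
By Lemma \ref{l:norm}(a), $\omega\neq0$. Replacing $K$ by $\pm A^jK$ for a suitable $j\ge0$, we may also assume that $\omega_0/\alpha<\omega\le\omega_0$.

Let $n_1\ge0$ be the least integer with $\alpha^{-n_1}|y|\le v$. Then $\alpha^{n_1}\le Cv^{-2m-1}$, so $n_1<n$, and $\|A^j\omega p\|_\Lambda\le v$ for all $j\ge n_1$. Lemma \ref{l:pers} with $u=p$ gives $\|\M_{n-n_1}(A^{n_1}\omega p)\|\ge c$. By \eqref{e:det} and Cramer's rule, $\|\M_{n_1}(\omega p)^{-1}\|\le C\alpha^{dn_1}$. As $2m+1<d$, we conclude that
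\[
\|\M_n(\omega p)\|\ge cv^{d(2m+1)}\ge cn^{-d^2/2}.
\]
So $\|\M_n(\omega p)\mathbf e_a\|\ge cn^{-d^2/2}$ for some $a$. For the indicator of $\X^p_a$, the vector $F$ is a multiple of $\mathbf e_a$ by a number of modulus $\sin(\pi\omega p_a)/(\pi\omega)\ge2p_a/\pi$. Lemma \ref{l:back} now gives $\nu_a([\omega-r,\omega+r])\ge cn^{-d^2}$, and $n$ is comparable to $\log(1/r)$.\qed

\section{Proof of Corollary \ref{c:alg}}\label{s:cor}

We use Schmidt's subspace theorem \cite{Sc} in the following form. Let $L_1,\dots,L_D$ be linearly independent linear forms in $D$ variables with real algebraic coefficients, and let $\epsilon>0$. Then the nonzero solutions $K\in\Z^D$ of $|L_1(K)\cdots L_D(K)|<|K|^{-\epsilon}$ lie in finitely many proper rational subspaces.

\begin{lemma}\label{l:sub}
Let $s\in W$ be positive with algebraic entries, and let $B>0$. Only finitely many $K\in\Lambda$ satisfy $|\omega_K|\le B$ and $|z_K|(1+|\eta_K|)\le1$.
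\end{lemma}

\begin{proof}
Choose a basis of $E$ with algebraic entries. Then $\omega_K$, $\eta_K$ and the $2m$ coordinates of $z_K$ are independent linear forms on $\Lambda\cong\Z^{2m+2}$ with real algebraic coefficients. Along an infinite sequence of solutions, $|\eta_K|\to\infty$ and $K/\eta_K\to\tau$. The product of the forms is $O(|K|^{1-2m})=O(|K|^{-1})$. So infinitely many solutions lie in one proper rational subspace of $W$. This subspace contains $\tau$, contrary to Lemma \ref{l:norm}(b).
\end{proof}

\emph{Proof of (a).} Let $s$ be algebraic. If the flow is weakly mixing, then $z_K\neq0$ for all $K\neq0$, by Case 1 in the proof of Theorem \ref{t:roof}. So Lemma \ref{l:sub} gives condition (ii) with $\gamma=1$.

For typical roofs, write $s=x_0(p+y_0\tau+z_0)$. Fix $x_0,y_0$ and $B$, and let $z_0$ vary in a bounded subset of $E$. If $K=xp+y\tau+z$, then
\[
\omega_K=x/x_0,\qquad\eta_K=y-xy_0,\qquad z_K=z-xz_0 .
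\]
Suppose $|\omega_K|\in[B^{-1},B]$. The set of $z_0$ with $|z_K|(1+|\eta_K|)\le1$ has measure $O((1+|y|)^{-2m})$, and it is empty unless $|z|$ is bounded. The number of remaining points $K$ with $|y|\le H$ is $O(1+H)$. Since $2m\ge2$, the sum of these measures is finite. By the Borel--Cantelli lemma, for almost every $z_0$ the inequality has finitely many solutions, and almost surely none of them has $z_K=0$. Letting $B$ run over the integers, we obtain (ii) with $\gamma=1$ for almost every $s$.

\emph{Proof of (b).} Here $W=\R^d$, and we take $s=\one=(1,\dots,1)$. Suppose that $z_K=0$. If $\eta_K\neq0$, then $\tau$ lies in the rational span of $K$ and $\one$, which Lemma \ref{l:norm}(b) excludes. So $K=\omega_K\one$ and $\omega_K\in\Z$. By Lemma \ref{l:sub}, it follows that
\[
|z_K|(1+|\eta_K|)\ge c\qquad\text{for all }K\neq0\text{ with }|\omega_K|\le3/4 .
\]

We may assume that $|\omega|\le1/2$ and that $N$ is large. Regard $f$ as a function on $\X^{\one}$ which does not depend on $t$. It is both cylindrical and Lipschitz. The sum in (b), multiplied by $\int_0^1e(-\omega t)\,dt$, equals $S^f_N((x,0),\omega)$, and this factor has modulus at least $2/\pi$. Put $n=\lfloor\frac12\log_\alpha N\rfloor$. If $|\omega|\ge\alpha^{-\sqrt n/2}$, Proposition \ref{p:inv} and the last display give $\|\M_n(\omega\one)\|\le Cn^{-1/2}$, and we conclude by \eqref{e:cut} and \eqref{e:cyl}. If $|\omega|<\alpha^{-\sqrt n/2}$, we use Lemma \ref{l:lip}(b) and \eqref{e:cut} at level $\lfloor\sqrt n/4\rfloor$. The last assertion of (b) follows from the discrete-time version of Lemma \ref{l:spec}, which has the same proof.\qed

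\begin{thebibliography}{BMS}

\bibitem[AFS]{AFS} A. Avila, G. Forni and P. Safaee, \emph{Quantitative weak mixing for interval exchange transformations}, Geom. Funct. Anal. \textbf{33} (2023).

\bibitem[BBH]{BBH} X. Bressaud, A. I. Bufetov and P. Hubert, \emph{Deviation of ergodic averages for substitution dynamical systems with eigenvalues of modulus 1}, Proc. Lond. Math. Soc. \textbf{109} (2014).

\bibitem[BMS]{BMS} A. I. Bufetov, J. Marshall-Maldonado and B. Solomyak, \emph{Local spectral estimates and quantitative weak mixing for substitution $\Z$-actions}, J. Lond. Math. Soc. (2025), arXiv:2403.12657.

\bibitem[BS14]{BS14} A. I. Bufetov and B. Solomyak, \emph{On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. \textbf{260} (2014).

\bibitem[BS20]{BS20} A. I. Bufetov and B. Solomyak, \emph{A spectral cocycle for substitution systems and translation flows}, J. Anal. Math. \textbf{141} (2020).

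\bibitem[Fo]{Fo} G. Forni, \emph{Twisted translation flows and effective weak mixing}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[Kn]{Kn} O. Knill, \emph{Singular continuous spectrum and quantitative rates of weak mixing}, Discrete Contin. Dynam. Systems \textbf{4} (1998).

\bibitem[Ma]{Ma} J. Marshall-Maldonado, \emph{Modulus of continuity for spectral measures of suspension flows over Salem type substitutions}, arXiv:2009.13607.

\bibitem[MS]{MS} J. Marshall-Maldonado and B. Solomyak, \emph{Quantitative weak mixing for typical Salem substitution suspension flows}, arXiv:2601.15035.

\bibitem[Pa]{Pa} J. Pankau, \emph{Salem number stretch factors and totally real fields arising from Thurston's construction}, Geom. Topol. \textbf{24} (2020).

\bibitem[RS]{RS} H. Rajabzadeh and P. Safaee, \emph{Twisted cocycle for interval exchange transformations: invariant structures and Lyapunov spectrum}, arXiv:2501.16824.

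\bibitem[Sc]{Sc} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem[So]{So} B. Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems \textbf{17} (1997).

\bibitem[Ve]{Ve} W. A. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. \textbf{115} (1982).

\bibitem[Vi]{Vi} M. Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. \textbf{19} (2006).

\end{thebibliography}

\end{document}
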